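\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\IH}{\mathbb H}
\newcommand{\IP}{\mathbb P}
\newcommand{\mH}{\mathcal H}
\newcommand{\mE}{\mathcal E}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mT}{\mathcal T}
\newcommand{\mB}{\mathcal B}
\newcommand{\tN}{\widetilde N_*}
\newcommand{\ta}{\parallel}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[The range of exponents in a priori estimates]
{The range of exponents in \textit{a priori} estimates for
$t$-independent elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

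\begin{document}

\begin{abstract}
Auscher and Stahlhut compared square functions, non-tangential maximal
functions and boundary traces of solutions to $t$-independent elliptic systems,
for exponents at which the Hardy space of a first order operator $DB$ is a
classical space. We compute this set of exponents for every system. It depends
only on the tangential block of the coefficients. We then show that the
comparisons reach beyond it. The one attached to the Dirichlet problem holds for
all $p\ge2$, for $BMO$ and for all H\"older exponents, with no De Giorgi--Nash
assumption. If the tangential block is singular only on a porous set, both
comparisons also hold in the whole range below $2$.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the range of validity of the \textit{a priori} estimates
of Auscher and Stahlhut \cite{AS}. We consider weak solutions in
$\R^{1+n}_+=(0,\infty)\times\R^n$ of a system of $m$ equations
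\[
Lu=-\divv A\nabla u=0,\qquad A=\begin{bmatrix}a&b\\c&d\end{bmatrix},
\]
where the blocks correspond to $\nabla=(\partial_t,\nabla_x)$. The matrix $A$ is
complex, bounded, measurable and independent of $t$. It is strictly accretive on
the space $\mH$ of $f=(f_\perp,f_\ta)\in L^2(\R^n)$ with $f_\ta$ curl-free. The
tangential part of $L$ is $L_\ta=-\divv_x d\nabla_x$.

We use the class $\mE=\bigcup_{-1\le s\le0}\mE_s$ of \cite{AS}, where $\mE_0$ is
defined by $\tN(\nabla u)\in L^2$ and $\mE_s$, $s<0$, by
$S(t^{-s}\nabla u)\in L^2$. It contains the energy solutions. For $u\in\mE$, the
conormal gradient $\nabla_Au=(a\partial_tu+b\nabla_xu,\nabla_xu)$ has a trace
$h$ at $t=0$. We write $H^p=L^p$ when $p>1$; other notation is in
Section~\ref{sec:setup}. Two questions are posed in \cite{AS}.

\medskip
\textbf{Problem 1:} Find the $p\in(\frac n{n+1},\infty)$ such that all solutions
$u\in\mE$ satisfy
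\begin{equation}\label{P1}
\|\tN(\nabla u)\|_p\sim\|h\|_{H^p}\sim\|S(t\partial_t\nabla u)\|_p .
\end{equation}

\textbf{Problem 2:} Find the $p\in(1,\infty)$ and $\alpha\in[0,1)$ such that all
solutions $u\in\mE$ satisfy
\begin{equation}\label{P2}
\|S(t\nabla u)\|_p\sim\|h\|_{\dot W^{-1,p}},\qquad\text{respectively}\qquad
\|t\nabla u\|_{T^\infty_{2,\alpha}}\sim\|h\|_{\dot\Lambda^{\alpha-1}} .
\end{equation}

Here is what is known. Let $DB$ be the first order operator attached to $L$, and
let $I_L$ be the set of $p\in(\frac n{n+1},\infty)$ for which the pre-Hardy
spaces $\IH^p_{DB}$ and $\IH^p_D$ agree. Theorems 1.1 and 1.2 of \cite{AS} obtain
\eqref{P1} from this identification, and \eqref{P2} from the identification for
$L^*$ at the dual exponent. They show that $I_L\supset[\frac{2n}{n+2},2]$, and
that $I_L$ goes below $1$ if $L_\ta^*$ has the De Giorgi property. Frey, McIntosh
and Portal \cite{FMP} have another approach to the identification. The later
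theory \cite{AM,AA,AE1} takes $I_L$ as given. As far as we know, $I_L$ has been
computed for rough coefficients in higher dimensions only when $b=c=0$, by
Auscher and Egert \cite{AE2}. In this block case they also prove, extending
\cite{May}, that \eqref{P1} persists for one Sobolev exponent below $I_L$, and
they obtain similar gains for the Dirichlet problem.

To state our results we measure the local regularity of $L_\ta$. Write
$|f|_E=(|E|^{-1}\int_E|f|^2)^{1/2}$. For a cube $Q\subset\R^n$, let $\mD_k(Q)$ be
its partition into $2^{kn}$ equal cubes, and set
\[
\br f_{Q,k,r}=\Big(2^{-kn}\sum_{R\in\mD_k(Q)}|f|_R^r\Big)^{1/r},
\]
with a maximum if $r=\infty$. For $2\le r\le\infty$ and $0\le\alpha\le1$, we say
that $L_\ta$ has $\Reg(r,\alpha)$ in an open set $U$ (by default $U=\R^n$) if
\[
\br{\nabla v}_{Q,k,r}\le C\,2^{k(1-\alpha)}|\nabla v|_{3Q}
\quad\text{whenever } k\ge0,\ 3Q\subset U,\ L_\ta v=0\text{ in }3Q.
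\]
Thus $\Reg(2,1)$ always holds, $\Reg(r,1)$ is the reverse H\"older inequality for
gradients, and $\Reg(\infty,\alpha)$ with $\alpha>0$ is the De Giorgi property.
Define
\begin{align*}
1/p_-(L_\ta)&=\sup\{1/r'+\alpha/n\,;\ L_\ta^*\text{ has }\Reg(r,\alpha)\},\\
q_+(L_\ta)&=\sup\{r\,;\ L_\ta\text{ has }\Reg(r,1)\},
\end{align*}
and $p_+(L_\ta)=\max(p_-(L_\ta^*),1)'$. Then $q_+>2$ by Meyers' estimate, and
$p_+$ is at least the upper Sobolev exponent of $q_+$.

\begin{thm}\label{thm1}
For every $L$ one has $I_L=(p_-(L_\ta),q_+(L_\ta))$, and \eqref{P1} holds in this
interval. The first comparison in \eqref{P1} holds for all
$p\in(p_-(L_\ta),\infty)$. The second one fails, already for energy solutions, if
$q_+(L_\ta)\le p<p_+(L_\ta)$.
\end{thm}

In particular $a,b,c$ have no influence on $I_L$. Taking $a=1$ and $b=c=0$, we
see that our numbers are the critical numbers of \cite{AE2}. The results on
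layer potentials, representation and uniqueness that \cite{AS,AM,AE1} prove on
$I_L$ now apply down to $p_-(L_\ta)$. We also obtain the stability of the
identification under perturbation (Corollary~\ref{cor:open}).

\begin{thm}\label{thm2}
For every $L$, the comparisons \eqref{P2} hold for all $p$ with
$q_+(L_\ta^*)'<p<\infty$ and for all $\alpha\in[0,1)$.
\end{thm}

By Theorem~\ref{thm1}, the range dual to $I_{L^*}$ stops at $p_+(L_\ta)$, and it
includes $BMO$ only if $L_\ta$ has the De Giorgi property. Theorem~\ref{thm2}
removes this upper limitation altogether.

To go below the lower endpoints we use a hypothesis on $d$ alone. A closed set
$\Sigma$ is \emph{porous} if there is $\eta>0$ such that every ball $B(x,r)$
contains a point at distance at least $\eta r$ from $\Sigma$. We say that $d$ has
\emph{porous singularities} if there is a nonempty porous set $\Sigma$ such that
\[
\sup\{|d(x)-d(y)|\,;\ |x-y|<\kappa\dist(x,\Sigma)\}\to0\qquad\text{as }\kappa\to0 .
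\]

\begin{thm}\label{thm3}
If $d$ has porous singularities, then \eqref{P1} holds for all
$p\in(\frac n{n+1},q_+(L_\ta))$, and \eqref{P2} holds for all $p\in(1,\infty)$
and all $\alpha\in[0,1)$.
\end{thm}

This applies to any $d$ which is homogeneous of degree $0$ and continuous on the
sphere. One such $d$ is De Giorgi's symmetric counterexample \cite{DG} for
$n\ge3$, which has a solution $x|x|^{-\gamma}$ with $\gamma>1$. For it,
$\Reg(r,\alpha)$ forces $\gamma\le1-\alpha+n/r$, so that $\inf I_L>1$. Yet
\eqref{P1} holds down to $\frac n{n+1}$, whatever $a,b,c$ are.

\emph{The reason for Theorems~\ref{thm2} and~\ref{thm3} is that the
identification concerns both spectral subspaces of $DB$, whereas a solution in
$\R^{1+n}_+$ involves only one of them.} Above $2$, this lets us modify the
symbol of the semigroup on the other half of the spectrum. Below $2$, we use that
the Cauchy extension of $h$ vanishes for $t<0$, and we carry this information
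across the boundary by analyticity in $t$.

We fall short of a complete answer in two respects. We neither prove nor disprove
Theorem~\ref{thm3} for arbitrary $d$, and we do not decide the second comparison
in \eqref{P1} for $p\ge p_+(L_\ta)$.

Section~\ref{sec:reg} transfers regularity from $L_\ta$ to $L$, and
Section~\ref{sec:id} computes $I_L$. Theorems~\ref{thm1} and~\ref{thm2} are
completed in Section~\ref{sec:pde}. Theorem~\ref{thm3} is proved in
Section~\ref{sec:porous}.

\section{Setup}\label{sec:setup}

We fix $N=2n+3$. Statements of \cite{AS} are numbered as in the arXiv version of
June 2014.

\subsection{Function spaces}
For $H$ defined on $\R^{1+n}_+$, let
\[
S_\lambda H(x)=\Big(\iint_{|x-y|<\lambda t}|H|^2\frac{dt\,dy}{t^{n+1}}\Big)^{1/2},
\qquad \tN H(x)=\sup_{t>0}|H|_{(t/2,2t)\times B(x,t)} .
\]
Put $S=S_1$ and $\|H\|_{T^p_2}=\|SH\|_p$. With $[f]_t(x)=|f|_{B(x,t)}$ we have
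$(SH)^2\sim\int_0^\infty[H(t)]_t^2\frac{dt}t$. The space $T^\infty_{2,\alpha}$ is
defined by
$\iint_{(0,\ell(Q))\times Q}|H|^2\frac{dt\,dx}t\lesssim|Q|^{1+2\alpha/n}$, and
$T^\infty_2=T^\infty_{2,0}$. It is the dual of $T^q_2$ for
$\alpha=n(\frac1q-1)$. We set $\dot\Lambda^0=BMO$, $\dot W^{-1,p}=\divv L^p$ and
$\dot\Lambda^{\alpha-1}=\divv\dot\Lambda^\alpha$.

Let $N_*$ be the pointwise non-tangential maximal function. For $0<p<\infty$ and
$\lambda>0$ we have, by \cite{A} and \cite{CV} respectively,
\begin{align}
\|S_\lambda H\|_p&\lesssim\max(\lambda^{n/2},\lambda^{n/p})\|SH\|_p,\label{angle}\\
\|GH\|_{T^p_2}&\lesssim\|G\|_{T^\infty_2}\|N_*H\|_p .\label{product}
\end{align}
If $\ell(Q)\sim1$ and $\Lambda\ge1$, then
\begin{equation}\label{embed}
\|t^{n/p}H\|_{L^2((0,\Lambda)\times Q)}\le
C_\Lambda\min\big(\|SH\|_{L^p(Q)},\|\tN H\|_{L^p(Q)}\big).
\end{equation}
Indeed, for a box $(\tau,2\tau)\times R$ with $R\subset Q$ of diameter at most
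$\tau$ and comparable to $\tau$, the $L^2$ average of $H$ is controlled by
$\inf_RSH\lesssim\tau^{-n/p}\|SH\|_{L^p(Q)}$, and likewise with $\tN$.

Let $P_tf=\varphi_t*f$, where $\varphi\in C_0^\infty(B(0,1))$ is even with
integral $1$. If $\theta\in C_0^\infty$ has integral $0$, then by \cite{FS}
\begin{equation}\label{LP}
\|N_*(P_tf)\|_p+\|\theta_t*f\|_{T^p_2}\lesssim\|f\|_{H^p}.
\end{equation}
We say that a family $(\Theta_t)_{t>0}$ \emph{has decay} if
\[
\|1_E\Theta_t1_{E'}f\|_2\lesssim(1+\dist(E,E')/t)^{-N}\|f\|_2 .
\]
It then maps $L^\infty$ into $L^2_{loc}$. The next lemma is the classical
argument of \cite{FS}; see the proof of \cite[Lemma 5.20]{AS}.

\begin{lem}\label{lem:FS}
If $\Theta_t$ has decay and is bounded from $L^2$ to $T^2_2$, then it is bounded
from $L^p$ to $T^p_2$ for $2\le p\le\infty$. If it also annihilates constants,
then $\|\Theta_tf\|_{T^\infty_{2,\alpha}}\lesssim\|f\|_{\dot\Lambda^\alpha}$ for
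$f\in L^2$ and $0\le\alpha<1$.
\end{lem}

\subsection{The operators $DB$ and $BD$}
Let $Df=(\divv f_\ta,-\nabla f_\perp)$, and let $B$ be the matrix determined by
$B(a\xi+b\zeta,\zeta)=(\xi,c\xi+d\zeta)$. Let $\IP$ be the orthogonal projection
onto $\mH$, the closure of the range of $D$. Both $\IP$ and $\nabla D^{-1}\IP$
are smooth homogeneous Fourier multipliers, bounded on every $H^p$. Put $T=DB$.
In a cylinder, the conormal gradients of weak solutions are exactly the
$F\in L^2_{loc}$ with $F_\ta$ curl-free and $\partial_tF+TF=0$ \cite{AAx}. For
them $|F|\sim|\nabla u|$ and $\partial_tu=(BF)_\perp$.

Let $\chi^\pm$ be the indicator function of $\{\pm\operatorname{Re}z>0\}$, and
let $[z]=\pm z$ there. Set $\psi(z)=z^Ne^{-[z]}$ and $\psi^\pm=\psi\chi^\pm$. We
take the following facts from \cite{AS}.

\smallskip
(a) The operators $DB$ and $BD$ are bisectorial and have a bounded holomorphic
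functional calculus on $L^2$. That of $T$ extends to
$\dot\mH^s=\IP\dot H^s$ for $-1\le s\le0$. One has
$\|\phi(T)h\|_2\lesssim\sup|z|^{-s}|\phi(z)|\,\|h\|_{\dot H^s}$ and
$\phi(T)DW=D\phi(BD)W$ for $W\in L^2$. If $u\in\mE_s$ is a solution, then
$h=\chi^+(T)h\in\dot\mH^s$ and $\nabla_Au(t)=e^{-tT}h$
\cite[\S\S3.1, 11.1, 12.1]{AS}.

(b) Powers of $(I+itT)^{-1}$ have decay. So does $g(T)\phi(tT)$, uniformly for
$\|g\|_\infty\le1$, if $|\phi(z)|\lesssim\min(|z|^N,|z|^{-1})$. The same holds for
$BD$. Moreover $[DW]_t\lesssim[BDW]_{2t}+t^{-1}[W]_{2t}$
\cite[Lemma 2.3, Proposition 3.13, Lemma 5.14]{AS}.

(c) For $h\in\mH$, let $\|h\|_{\IH^p_T}=\|\psi(tT)h\|_{T^p_2}$. Then $p\in I_L$
means that $\|h\|_{\IH^p_T}\sim\|h\|_{H^p}$ on $\mH$, and $I_L$ is an open
interval. The projections $\chi^\pm(T)$ are bounded on $\IH^p_T$. For
$\frac n{n+1}<p\le2$,
\[
\|h\|_{H^p}+\|\tN(e^{-t|T|}h)\|_p\lesssim\|h\|_{\IH^p_T}\sim\|tTe^{-t|T|}h\|_{T^p_2}
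\]
\cite[4.4, 4.15--4.17, 6.4, 6.5, 9.9]{AS}.

(d) The matrix attached to $L^*$ is $JB^*J$, with $J=\operatorname{diag}(1,-1)$.
Hence $I_{L^*}$ is the identification interval of $DB^*$ \cite[\S12.2]{AS}. Also,
$F(t)\mapsto JF(-t)$ turns $\mH$-valued solutions of $\partial_tF+DB^*F=0$ into
conormal gradients of solutions for $L^*$.

\smallskip
The Cauchy extension of $h\in\mH+\dot\mH^{-1}$ is
\[
\mC h(t)=\pm e^{-tT}\chi^\pm(T)h\qquad(\pm t>0).
\]
If $h\in\mH$, then $(\partial_t+T)\mC h=\delta_0(t)h$ in $\R^{1+n}$. If $h$ is the
trace of a solution $u\in\mE$, then $\mC h=1_{t>0}\nabla_Au$.

\subsection{Weak solutions}
If $u$ is a weak solution, so is $\partial_tu$. Hence $u$ is smooth in $t$ with
values in $W^{1,2}_{loc}$. In every tent space $\mT$, Caccioppoli's inequality
gives
\begin{equation}\label{cacc}
\|t^{k+1}\nabla u\|_\mT\lesssim\|t^ku\|_\mT .
\end{equation}

\begin{lem}\label{lem:prop}
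Let $Lu=0$ in a bounded open set $\Omega\subset\R^{1+n}$, and let $H$ be $u$ or
$\nabla u$.
\begin{enumerate}
\item If $\Omega'\Subset\Omega$ and $K>0$, then
$\|H\|_{L^2(\Omega')}\lesssim\||t|^KH\|_{L^2(\Omega)}$.
\item Suppose $\Omega=I\times U$. Let $U'\Subset U$, and let $I'\Subset I$ and
$I_0\subset I$ be open intervals. For every $\varepsilon>0$,
\[
\sup_{t\in I'}\|H(t)\|_{L^2(U')}\le
\varepsilon\|H\|_{L^2(\Omega)}+C_\varepsilon\|H\|_{L^2(I_0\times U)} .
\]
\end{enumerate}
The constants depend on $A$ only through its bound and its accretivity constant.
\end{lem}

\begin{proof}
The reverse H\"older inequalities give
$\|H\|_{L^2(\Omega')}\lesssim\|H\|_{L^q(\Omega)}$ for all $q>0$; see
\cite[\S2]{AE1}. For small $q$, H\"older's inequality yields (1).

Applying Caccioppoli's inequality on $k$ nested sets, we get
$\|\partial_t^kH(t)\|_{L^2(U')}\le C^{k+1}k!\,\|H\|_{L^2(\Omega)}$ on any compact
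interval $I_1\subset I$. Choose $I_1$ to contain $I'$ and a subinterval $I_2$ of
$I_0$. Then $H$ extends to an $L^2(U')$-valued holomorphic function on a fixed
connected complex neighborhood $O$ of $I_1$, bounded by $C\|H\|_{L^2(\Omega)}$. By
Montel's theorem and the identity theorem, scalar holomorphic functions on $O$
satisfy
$\sup_{I_1}|f|\le\varepsilon\sup_O|f|+C_\varepsilon\|f\|_{L^2(I_2)}$. Apply this
to $f=\br{H(\cdot),g}$ for unit vectors $g\in L^2(U')$.
\end{proof}

\begin{lem}\label{lem:remov}
If $f\in\mH+\dot\mH^{-1}$ vanishes in an open cube $U$, then $(B\,\mC f)_\perp$
is a weak solution for $L$ in $\R\times U$.
\end{lem}

\begin{proof}
Let $\eta_\varepsilon$ be a mollifier in $t$, supported in
$(-\varepsilon,\varepsilon)$. For $f\in\mH$, the function
$F_\varepsilon=\eta_\varepsilon*\mC f$ satisfies
$(\partial_t+T)F_\varepsilon=\eta_\varepsilon(t)f$. It has the form $k_t(T)f$ with
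$|k_t(z)|\lesssim(1+\varepsilon|z|)^{-1}$. By (a), the definition and the
equation extend to $f\in\mH+\dot\mH^{-1}$, with
$\|F_\varepsilon(t)\|_2\lesssim1+\varepsilon^{-1}$. So $(BF_\varepsilon)_\perp$
is a weak solution in $\R\times U$.

We have $\|\mC f(t)\|_2\lesssim1+|t|^{-1}$. Treating $|t|\le2\varepsilon$ and
$|t|>2\varepsilon$ separately, we get the same bound for $F_\varepsilon$. Hence
$tF_\varepsilon\to t\,\mC f$ in $L^2_{loc}$. By Lemma~\ref{lem:prop}(1) and
Caccioppoli's inequality, $(BF_\varepsilon)_\perp$ converges in
$W^{1,2}_{loc}(\R\times U)$.
\end{proof}

\section{Local regularity}\label{sec:reg}

For $r\ge2$, $\br f_{Q,k,r}$ increases with $k$ to the $L^r$ average of $f$ on
$Q$. For $0<q\le r$,
\begin{equation}\label{nest}
\br f_{Q,k,q}\le\br f_{Q,k,r}\le2^{kn(1/q-1/r)}\br f_{Q,k,q}.
\end{equation}
By H\"older's inequality, the set of $(1/r,\alpha)$ for which $\Reg(r,\alpha)$
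holds is convex. It contains $(1/2,1)$, so we may require $\alpha>0$ in the
definition of $p_-$.

Let $Z(Q)=(-\ell(Q),\ell(Q))\times Q$. The next lemma is a Campanato iteration.
It plays the role of the Morrey space argument in \cite[\S13]{AS}, which
corresponds to $r=\infty$.

\begin{lem}\label{lem:reg}
Let $\omega_k$ be the best constant such that
$\br{\nabla u(0)}_{Q,k,r}\le\omega_k|\nabla u|_{Z(3Q)}$ whenever $3Q\subset U$
and $Lu=0$ in $Z(3Q)$. If $L_\ta$ has $\Reg(r,\alpha)$ in $U$ and
$0<\beta<\alpha$, then $\omega_k\lesssim2^{k(1-\beta)}$.
\end{lem}

\begin{proof}
We drop $r$ from the notation. Caccioppoli's inequality for $\partial_tu$ gives
$\omega_k\lesssim2^{kn/2}$. Let $\ell(Q)=1$, $|\nabla u|_{Z(3Q)}=1$, $k\ge2$ and
$j\ge1$. Put $v=\partial_tu$, and evaluate all functions at $t=0$. Then
\[
L_\ta u=\divv_x(cv)+a\partial_tv+b\nabla_xv .
\]
Let $R\in\mD_k(Q)$. Write $u=u_1+u_2$ on $3R$, with $L_\ta u_1=0$ and
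$u_2\in W^{1,2}_0(3R)$. The energy estimate is
$|\nabla_xu_2|_{3R}\lesssim|v|_{3R}+2^{-k}|\nabla v|_{3R}$. With the hypothesis
applied to $u_1$, this gives
\begin{equation}\label{onestep}
\br{\nabla u}_{R,j}\le C2^{j(1-\alpha)}|\nabla u|_{3R}
+C_j\big(|v|_{3R}+2^{-k}|\nabla v|_{3R}\big).
\end{equation}

The cubes $3R$ lie in $\frac32Q$, which is the union of $6^n$ cubes $Q'$ of side
$\frac14$ with $Z(3Q')\subset Z(2Q)$. As $v$ is a solution with
$|\nabla v|_{Z(2Q)}\lesssim1$, we have
$\br{\nabla u}_{Q',i}+\br{\nabla v}_{Q',i}\lesssim\omega_i$ for all $i$.
Poincar\'e's inequality along the dyadic generations then gives
\[
\br v_{Q',k}\lesssim|v|_{Q'}+\sum_{i\le k}2^{-i}\br{\nabla v}_{Q',i}
\lesssim\sum_{i\le k}2^{-i}\omega_i .
\]
Taking the $\ell^r$ average of \eqref{onestep} over $R$, we obtain
\[
\omega_{k+j}\le C2^{j(1-\alpha)}\omega_k+C_j\sum_{i\le k}2^{-i}\omega_i .
\]
With $m_k=\max_{i\le k}2^{-i(1-\beta)}\omega_i$, this implies
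\[
2^{-(k+j)(1-\beta)}\omega_{k+j}\le
\big(C2^{-j(\alpha-\beta)}+C_{j,\beta}2^{-k(1-\beta)}\big)m_k .
\]
Fix $j$ large. The factor in front of $m_k$ is at most $1$ for all large $k$, so
$(m_k)$ is bounded.
\end{proof}

\section{Pre-Hardy spaces identification}\label{sec:id}

\subsection{Upper bounds}
We separate low and high frequencies, as in \cite{FMP}. It was observed there, for
$1<p<\infty$, that the low frequencies put no restriction on $p$.

\begin{lem}\label{lem:low}
If $|\phi(z)|\lesssim\min(|z|^N,|z|^{-1})$ and $\frac n{n+1}<p<\infty$, then
$\|\phi(tT)P_tf\|_{T^p_2}\lesssim\|f\|_{H^p}$ for $f\in L^2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:FS}, the matrix $\gamma_t=\phi(tT)1$ belongs to $T^\infty_2$.
Let $\xi=\xi(t,x)$ be the mean of $P_tf$ on $B(x,t)$. Decay and Poincar\'e's
inequality, applied to $P_tf-\xi$, give
\[
[\phi(tT)P_tf]_t(x)\lesssim[\gamma_t]_t(x)|\xi|
+\sum_{i\ge0}2^{-i(N-n/2-1)}[t\nabla P_tf]_{2^it}(x).
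\]
Take the norm in $L^p(dx;L^2(dt/t))$. For $y\in B(x,t)$ we have
$|\xi|\le\sup_{B(y,2t)}|P_tf|$, so \eqref{product} and \eqref{LP} handle the first
term. By \eqref{angle} and \eqref{LP}, the $i$th term of the sum contributes at
most $C2^{-i(N-1-n/\min(p,2))}\|f\|_{H^p}$, which is summable.
\end{proof}

The main estimate is stated in a local form, for use in
Section~\ref{sec:porous}.

\begin{prop}\label{prop:upper}
Assume that $L^*_\ta$ has $\Reg(r,\alpha)$ in $U$ with $\alpha>0$, and that
$\frac12\le\frac1p<\frac1{r'}+\frac\alpha n$. Let $\sigma\ge1$ and
$0<\rho\le\infty$. Let $W$ belong to $\dot W^{1,2}$ or to $L^2$, and suppose
that $U$ contains the $3\rho$-neighborhood of $\supp W$. Then
\[
\|1_{t<\rho}\,\psi^\pm(\sigma tT)DW\|_{T^p_2}\le C_\sigma\|\nabla W\|_{H^p}.
\]
\end{prop}

\begin{proof}
If $W\in L^2$, we mollify it and use (a) and Fatou's lemma. So we may assume that
$W\in\dot W^{1,2}$ and that $U$ contains the $2\rho$-neighborhood of its support.
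Set $g_s=s^{-1}(P_{s/2}-P_s)W$. As $\varphi$ is even, $g_s=\theta_s*\nabla W$ with
$\theta\in C_0^\infty$ of integral $0$. Hence
$\|g\|_{T^p_2}\lesssim\|\nabla W\|_{H^p}$. In $L^2$ we have
\[
DW=P_tDW+\sum_{k\ge0}2^{-k}t\,Dg_{2^{-k}t},
\]
and Lemma~\ref{lem:low} applies to the first term.

Choose $q<\min(p,r')$ and $\beta$ such that
$n(\frac1q-\frac1{r'})<\beta<\alpha$, and let
$\delta=\beta-n(\frac1q-\frac1{r'})>0$. Fix $x$, $t<\rho$ and $s=2^{-k}t$. Let $G$
be a unit vector in $L^2(B(x,t))$ and define
\[
F(\tau)=De^{-\tau B^*D}\psi^\pm(\sigma tB^*D)G,\qquad|\tau|<t/2 .
\]
Then $\partial_\tau F+DB^*F=0$ and
$\br{\psi^\pm(\sigma tT)Dg_s,G}=\br{g_s,F(0)}$.

Tile $\R^n$ by cubes $Q$ of side $t/(10\sqrt n)$, and let $e_Q=1+\dist(x,Q)/t$. By
(b), $|F|_{Z(3Q)}\lesssim t^{-1-n/2}e_Q^{-N}$. If $Q$ meets $\supp g_s$, then
$3Q\subset U$. By (d) and Lemma~\ref{lem:reg} for $L^*$,
\[
\br{F(0)}_{Q,k,r}\lesssim2^{k(1-\beta)}t^{-1-n/2}e_Q^{-N}.
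\]
Apply H\"older's inequality on each $Q$, take the supremum over $G$, and use
\eqref{nest}:
\[
[\psi^\pm(\sigma tT)sDg_s]_t(x)
\lesssim2^{-k\beta}\sum_Qe_Q^{-N}\br{g_s}_{Q,k,r'}
\le2^{-k\delta}\sum_Qe_Q^{-N}\br{g_s}_{Q,k,q}.
\]
If $y\in R\in\mD_k(Q)$, then $|g_s|_R\lesssim[g_s]_s(y)$. Therefore
$\br{g_s}_{Q,k,q}\lesssim e_Q^{n/q}M_q([g_s]_s)(x)$, where
$M_qf=(M|f|^q)^{1/q}$ and $M$ is the Hardy--Littlewood maximal operator. Since
$n/q<n+1$, the sum over $Q$ converges, and
\[
[\psi^\pm(\sigma tT)sDg_s]_t\lesssim2^{-k\delta}M_q([g_s]_s).
\]
As $q<p\le2$, the Fefferman--Stein vector-valued maximal inequality bounds the
norm of the right side in $L^p(dx;L^2(dt/t))$ by $C2^{-k\delta}\|g\|_{T^p_2}$. It
remains to sum over $k$.
\end{proof}

Every $h\in\mH$ equals $DW$ with $\nabla W=\nabla D^{-1}\IP h$. Taking $U=\R^n$,
$\rho=\infty$ and $\sigma=1$, and using (c), we conclude that
\begin{equation}\label{below}
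(p_-(L_\ta),2]\subset I_L .
\end{equation}

\subsection{Lower bounds}
The operator $\mB=\IP B$ is invertible on $\mH$. For $V\in L^2$, the definition of
$B$ gives
\begin{equation}\label{hodge}
\mB^{-1}\IP V=(aV_\perp+b\nabla\phi,\nabla\phi),\qquad\text{where}\quad
\divv d\nabla\phi=\divv(V_\ta-cV_\perp).
\end{equation}
We use a theorem of Shen \cite[Theorem 3.1]{Sh}. It says that an $L^2$-bounded
operator is bounded on $L^p$ for $2<p<r$ if the image of every function satisfies
the $L^2$--$L^r$ reverse H\"older inequality on cubes far from its support. Under
$\Reg(r,1)$ it applies to $\nabla L_\ta^{-1}\divv$. By \eqref{hodge} and duality,
\begin{equation}\label{hodgep}
\mB^{-1}\IP\text{ is bounded on }L^p\text{ if }q_+(L_\ta^*)'<p<q_+(L_\ta).
\end{equation}
For these $p$, the definitions give $p>p_-(L_\ta)$ and $p'>p_-(L^*_\ta)$.

\begin{prop}\label{prop:lower}
If $2<p<q_+(L_\ta)$ and $-1\le s\le0$, then
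$\|h\|_p\lesssim\|\psi(tT)h\|_{T^p_2}$ for $h\in\dot\mH^s$. In particular
$p\in I_L$.
\end{prop}

\begin{proof}
Let $g\in C_0^\infty$ and $\tilde g=(\mB^{-1}\IP)^*g\in\mH$. Then
$\|\tilde g\|_{p'}\lesssim\|g\|_{p'}$ and $D(g-B^*\tilde g)=0$. Hence
$\psi(tB^*D)g=B^*\psi(tDB^*)\tilde g$. By \eqref{below} for $L^*$, its norm in
$T^{p'}_2$ is at most $C\|g\|_{p'}$. The estimate now follows from tent space
duality and Calder\'on's formula
\[
\br{h,g}=C_N\int_0^\infty\br{\psi(tT)h,\psi(tB^*D)g}\frac{dt}t .
\]
The opposite inequality on $\mH$ is in Lemma~\ref{lem:FS}.
\end{proof}

\subsection{Necessity below 2}

\begin{prop}\label{prop:nec1}
If $p\in I_L$ and $p<2$, then $p>p_-(L_\ta)$.
\end{prop}

\begin{proof}
As $I_L$ is open, it suffices to prove that $p\ge p_-(L_\ta)$. By scaling, let
$\ell(Q)=1$, $L_\ta^*v=0$ in $3Q$, $\int_{3Q}v=0$ and $|\nabla v|_{3Q}=1$. As a
function independent of $t$, $v$ solves $L^*v=0$ in $\R\times3Q$.

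Let $f\in L^2$ have integral $0$ and support in $2Q$. The tangential part of
$\mC(f,0)$ has no jump at $t=0$. So $\mC(f,0)=\nabla_Au$, where
$u\in W^{1,2}_{loc}(\R^{1+n})$ and $Lu=-\delta_0(t)f$. Let $\theta$ be a smooth
function equal to $1$ on $Z(\frac94Q)$ and supported in $Z(\frac52Q)$. Normalize
$u$ to have mean $0$ on $\Gamma=Z(\frac52Q)\setminus Z(\frac94Q)$. Testing the
equation for $u$ with $\theta v$, and the one for $v$ with $\theta u$, we get
\[
\Big|\int f\bar v\Big|
=\Big|\iint A\nabla u\cdot\overline{v\nabla\theta}
-A(u\nabla\theta)\cdot\overline{\nabla v}\Big|
\lesssim\|\nabla u\|_{L^2(\Gamma)} .
\]
Since $Lu=0$ near $\overline\Gamma$, Lemma~\ref{lem:prop}(1), \eqref{embed} and
(c) bound the right side by
\[
C\||t|^{n/p}\nabla u\|_{L^2(Z(3Q))}\lesssim\|(f,0)\|_{\IH^p_T}\lesssim\|f\|_{H^p}.
\]

If $p>1$, this bounds $v$ in $L^{p'}(2Q)$ modulo constants. Caccioppoli's
inequality on the cubes $2R$, $R\in\mD_k(Q)$, then gives $\Reg(p',0)$ for
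$L_\ta^*$. If $p\le1$, let $\alpha=n(\frac1p-1)$ and take for $f$ the atoms
supported in $2R$. This gives $\inf_\xi|v-\xi|_{2R}\lesssim2^{-k\alpha}$, and
hence $\Reg(\infty,\alpha)$. In both cases $\frac1{r'}+\frac\alpha n=\frac1p$.
\end{proof}

\subsection{Necessity above 2}
Here we assume an estimate in the upper half-space only.

\begin{prop}\label{prop:nec2}
Let $2<p<p_+(L_\ta)$. If $\|h\|_p\lesssim\|t\partial_t\nabla u\|_{T^p_2}$ for all
energy solutions in $\R^{1+n}_+$, then $p<q_+(L_\ta)$.
\end{prop}

\begin{proof}
If $n=1$, then $q_+=\infty$, so let $n\ge2$. All brackets are taken with $r=p$,
and $\omega_k$ is as in Lemma~\ref{lem:reg} with $U=\R^n$. We show that
$(\omega_k)$ is bounded. Applied to solutions independent of $t$, this gives
$\Reg(p,1)$, and Gehring's lemma \cite[Ch.~V]{G} then gives $p<q_+$.

By scaling, let $\ell(Q)=1$. For $g\in L^2(\R^{1+n})$, let
$u_g\in\dot W^{1,2}(\R^{1+n})$ solve $Lu_g=-\divv g$.

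\smallskip
\textbf{Step 1:} \emph{If $\|g\|_2=1$ and $g$ is supported in $\{t<-5\}$, then
$\|\nabla u_g(t_0)\|_p\lesssim1$ for $|t_0|\le1$.}

Let $H(t)=t\partial_t\nabla u_g(t_0+t)$. By hypothesis it suffices to bound
\[
\|H\|_{T^p_2}\lesssim\sum_{i\in\mathbb Z}\ \sup_{2^{-i}\le t<2^{1-i}}
\Big(\sum_R|R|\,|H(t)|_R^p\Big)^{1/p},
\]
where $R$ runs over the dyadic cubes of side $2^{-i}$. Since $p'>p_-(L_\ta^*)$,
\eqref{nest} shows that $L_\ta$ has $\Reg(p,\alpha)$ for some $\alpha>0$. For
$i\ge0$, apply Lemma~\ref{lem:reg} to $\partial_tu_g$ on each unit cube, and sum
using Caccioppoli's inequality and $\ell^2\subset\ell^p$. The $i$th term is then
$O(2^{-i\beta})$ with $\beta>0$. For $i<0$ it is $O(2^{i/2})$, because
$\|H(t)\|_2\lesssim t^{-1/2}$ by Caccioppoli's inequality.

\smallskip
\textbf{Step 2:} \emph{The adjoint solution.}
Let $\rho=2^{-j}\le\frac14$. Sort the cubes of $\mD_j(Q)$ into $2^n$ classes by the
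parities of their positions. Let $E$ be the union of the closed cubes of one
class, and $E_\lambda$ the union of their concentric $\lambda$-dilates. The cubes
forming $E_2$ do not overlap.

Let $G$ be supported in $[-1,1]\times E$, with $\br{G(t)}_{Q,k,p'}\le1$ for all
$t$. Let $w\in\dot W^{1,2}(\R^{1+n})$ solve $L^*w=-\divv G$. Then
$\br{g,\nabla w}=\br{\nabla u_g,G}$, so Step 1 gives
\begin{equation}\label{w1}
\|\nabla w\|_{L^2(t<-5)}\le C .
\end{equation}
If $g$ vanishes within distance $\delta$ of $[-1,1]\times E$, then
$\br{1_E\nabla u_g(t)}_{Q,k}\le C_\delta\omega_k\|g\|_2$ for $|t|\le1$. To see
this, use the definition of $\omega_k$ on the dyadic subcubes of $Q$ that meet $E$
and have side a small multiple of $\delta$. By duality,
\begin{equation}\label{w2}
\|\nabla w\|_{L^2(\dist(\cdot,[-1,1]\times E)\ge\delta)}\le C_\delta\omega_k,
\end{equation}
with $C_\delta$ independent of $\rho$.

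The set $O=3Q\setminus E_{3/2}$ is a connected Lipschitz domain. Apply
Lemma~\ref{lem:prop}(2) to $\nabla w$ in $(-6,6)\times(4Q\setminus E_{5/4})$ with
$I_0=(-6,-5)$, and use \eqref{w1}, \eqref{w2} and Poincar\'e's inequality. After
subtracting a constant from $w$, we get for every $\varepsilon>0$
\[
\|w\|_{L^2((-3,3)\times O)}\le\varepsilon\omega_k+C_{\rho,\varepsilon}.
\]
Poincar\'e's inequality on the cubes forming $E_2$ gives
\[
\|w(t)\|_{L^2(E_{3/2})}\le C\|w(t)\|_{L^2(O)}+C\rho\|\nabla w(t)\|_2 .
\]
We use this for $\frac54\le|t|\le3$, together with \eqref{w2} for
$\delta=\frac14$, and take $\varepsilon=\rho$. As $E_{3/2}\subset\frac54Q$, we
obtain
\begin{equation}\label{w3}
\|w\|_{L^2(Z(3Q)\setminus Z(\frac54Q))}\le C\rho\,\omega_k+C_\rho .
\end{equation}

\textbf{Step 3:} \emph{Absorption.}
Let $Lu=0$ in $Z(2Q)$, with mean $0$. Let $\theta$ be smooth, equal to $1$ on
$Z(\frac32Q)$ and supported in $Z(\frac74Q)$. Then
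\[
\br{\nabla u,G}=\iint A(u\nabla\theta)\cdot\overline{\nabla w}
-A\nabla u\cdot\overline{w\nabla\theta}.
\]
Use Caccioppoli's inequality for $w$ and \eqref{w3}. Taking the supremum over $G$
and adding the $2^n$ classes, we get
\[
\int_{-1}^1\br{\nabla u(t)}_{Q,k}\,dt\le(C\rho\,\omega_k+C_\rho)|\nabla u|_{Z(2Q)} .
\]
If $Lu=0$ in $Z(3Q)$, we apply this to $u$ and to $\partial_tu$, which controls
$\br{\nabla u(0)}_{Q,k}$. Thus $\omega_k\le C\rho\,\omega_k+C_\rho$, with constants
independent of $k$. As $\omega_k<\infty$, a small $\rho$ finishes the proof.
\end{proof}

If $p\in I_L$ and $p>2$, the hypothesis of Proposition~\ref{prop:nec2} holds for
the solutions used in its proof, whose traces lie in $\mH$. Indeed,
$\|h\|_p\lesssim\|\psi(tT)h\|_{T^p_2}\lesssim\|t\partial_t\nabla u\|_{T^p_2}$ by
\eqref{cacc}. So $q_+(L_\ta)\notin I_L$. As $I_L$ is an interval, \eqref{below} and
Propositions~\ref{prop:lower} and~\ref{prop:nec1} now give
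\begin{equation}\label{ident}
I_L=(p_-(L_\ta),q_+(L_\ta)).
\end{equation}

\subsection{Openness}
For operators coming from elliptic systems, the following answers the question
raised at the start of \cite[\S7]{AS}.

\begin{cor}\label{cor:open}
If $p\in I_L$, then $p\in I_{L'}$ for every $t$-independent elliptic system $L'$
with $\|d-d'\|_\infty$ small enough.
\end{cor}

\begin{proof}
Suppose that $L_\ta$ has $\Reg(r,\alpha)$. Let $\omega_k$ be the best constant in
$\br{\nabla v}_{Q,k,r}\le\omega_k|\nabla v|_{3Q}$ for solutions of $L'_\ta v=0$.
The comparison made in the proof of Lemma~\ref{lem:reg} gives
\[
\omega_{k+j}\le\big(C2^{j(1-\alpha)}+C_j\|d-d'\|_\infty\big)\omega_k .
\]
So for any $\beta<\alpha$, $L'_\ta$ has $\Reg(r,\beta)$ when $d'$ is close to $d$.
The same holds for the adjoints, which settles $p\le2$. For $p>2$, the proof of
Proposition~\ref{prop:lower} uses only that $p'\in I_{L^*}$ and that
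$\nabla L_\ta^{-1}\divv$ is bounded on $L^p$. The latter is stable by a Neumann
series.
\end{proof}

\section{Applications to elliptic PDE's}\label{sec:pde}

Let $u\in\mE_s$ be a solution, with $F=\nabla_Au$ and trace $h$. The functions
$h_k=(P_{1/k}-P_k)h$ belong to $\mH\cap\dot\mH^{-1}$ and converge to $h$ in
$\dot\mH^s$. Write $h_k=DW_k$ with $W_k\in\mH$. Let $(Y,\dot Y^{-1},\mT)$ be
$(L^p,\dot W^{-1,p},T^p_2)$ with $1<p<\infty$, or
$(\dot\Lambda^\alpha,\dot\Lambda^{\alpha-1},T^\infty_{2,\alpha})$ with
$0\le\alpha<1$. Then $\|h_k\|_p\lesssim\|h\|_p$, and
$\|W_k\|_Y\lesssim\|h\|_{\dot Y^{-1}}$ by \cite[Lemma 11.6]{AS}. All limits in $k$
below are taken using (a) and Fatou's lemma.

\subsection{Proof of Theorem~\ref{thm2}}

\subsubsection{Upper bounds}
We use the rational approximation of \cite[\S5]{AS}, but on one sector only. By
solving a Vandermonde system, choose $\phi(z)=\sum_{j=1}^Nc_j(1+ijz)^{-2}$ such
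that $e^{-z}-\phi(z)=O(z^N)$ at $0$. Set
\[
\zeta(z)=\phi(z)+(e^{-z}-\phi(z))\chi^+(z),\qquad\Theta_t=tD\zeta(tBD).
\]
Since $h=\chi^+(T)h$, we have $F(t)=\zeta(tT)h$.

By (b), $\zeta(tT)$ and $\Theta_t$ have decay. Also
$\|\Theta_tW\|_2\lesssim\|tBD\zeta(tBD)W\|_2$ by accretivity, so $\Theta_t$ is
bounded from $L^2$ to $T^2_2$. It annihilates constant vectors $\xi$. Indeed, if
$\theta\in C_0^\infty$ equals $1$ near $0$, then
$\Theta_t(\theta(\cdot/j)\xi)=t\zeta(tT)D(\theta(\cdot/j)\xi)$, which tends to $0$
in $L^2_{loc}$ by decay.

Now $t\zeta(tT)h_k=\Theta_tW_k$. So Lemma~\ref{lem:FS} gives
$\|tF\|_\mT\lesssim\|h\|_{\dot Y^{-1}}$ for $2\le p<\infty$ and for
$0\le\alpha<1$.

If $q_+(L^*_\ta)'<p<2$, then $h_k=T\mB^{-1}W_k$. By (c), \eqref{below} and
\eqref{hodgep},
\[
\|te^{-t|T|}h_k\|_{T^p_2}\lesssim\|\mB^{-1}W_k\|_p\lesssim\|h\|_{\dot W^{-1,p}} .
\]

\subsubsection{Lower bounds}\label{sec:trace}
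These hold for all $1<p<\infty$ and all $0\le\alpha<1$. Let $q=p'$, or define $q$
by $\alpha=n(\frac1q-1)$. Set
\[
E(t)=\sum_{j=0}^N\frac{(-t)^j}{j!}\partial_t^jF(t),\qquad
\psi_1(z)=\frac{z^Ne^{-[z]/2}}{N!}.
\]
Then $E'(t)=-T\psi_1(tT)F(t/2)$. In $\dot\mH^s$, $E(t)$ is bounded and tends to
$h$ as $t\to0$. For $g\in C_0^\infty$, $P_tg$ tends to $0$ in $\dot H^{-s}$ as
$t\to\infty$. Integrating the derivative of $\br{E(t),P_tg}$, we find
\[
\br{h,g}=\int_0^\infty\Big(\br{tF(t/2),B^*\psi_1(tDB^*)P_tDg}
-\br{tE(t),\partial_tP_tg}\Big)\frac{dt}t .
\]
In both pairings, the left entry has norm at most $C\|tF\|_\mT$ in $\mT$, by
\eqref{cacc}. The right entry has norm at most $C\|\nabla g\|_{H^q}$ in $T^q_2$, by
Lemma~\ref{lem:low} for $DB^*$ and by \eqref{LP}. Hence
$|\br{h,g}|\lesssim\|tF\|_\mT\|\nabla g\|_{H^q}$. By the Hahn--Banach theorem and
the duality between $\dot H^{1,q}$ and $\dot Y^{-1}$ \cite[\S2.1]{AS}, we get
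$\|h\|_{\dot Y^{-1}}\lesssim\|tF\|_\mT$. \qed

\subsection{End of proof of Theorem~\ref{thm1}}
The inequality
\begin{equation}\label{KP}
\|h\|_{H^p}\lesssim\|\tN(\nabla u)\|_p
\end{equation}
is known for all $p>\frac n{n+1}$ \cite{KP,HMM}; see also
\cite[Proposition 9.15 and the proof of Theorem 11.8]{AS}. For
$p_-(L_\ta)<p\le2$, \eqref{P1} follows from \eqref{ident} and
\cite[Theorem 12.3]{AS}.

Let $2<p<\infty$. Decay gives $\tN(\zeta(tT)h_k)\lesssim M_2h_k$, and we have
$tT\zeta(tT)h_k=\Theta_t(Bh_k)$. By the maximal theorem and Lemma~\ref{lem:FS},
\[
\|\tN F\|_p+\|t\partial_tF\|_{T^p_2}\lesssim\|h\|_p .
\]
The remaining inequality $\|h\|_p\lesssim\|t\partial_tF\|_{T^p_2}$ holds for
$p<q_+$ by Proposition~\ref{prop:lower} and \eqref{cacc}. It fails for
$q_+\le p<p_+$ by Proposition~\ref{prop:nec2}. \qed

\section{Systems with porous singularities}\label{sec:porous}

We prove Theorem~\ref{thm3}. Only $p<2$ remains. We keep the notation of
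Section~\ref{sec:pde}.

\subsection{Preliminary reductions}
For $\tau>0$ we have $F(\tau)\in\mH$ and
$|\psi(tT)F(\tau)|=|t^N\partial_t^NF(t+\tau)|$. As $2N\ge n+1$, translating the
cones gives $\|F(\tau)\|_{\IH^p_T}\le\|t^N\partial_t^NF\|_{T^p_2}$. By (c),
\eqref{cacc} and Fatou's lemma, $\|\tN F\|_p\lesssim\|t\partial_tF\|_{T^p_2}$. In
view of \eqref{KP} and \S\ref{sec:trace}, it remains to prove
$\|t\nabla v\|_{T^p_2}\lesssim\|h\|$ in two cases:
\begin{align*}
&\text{Case 1:}\quad v=\partial_tu,\quad\|h\|=\|h\|_{H^p},\quad\tfrac n{n+1}<p<2;\\
&\text{Case 2:}\quad v=u,\quad\|h\|=\|h\|_{\dot W^{-1,p}},\quad1<p<2.
\end{align*}

Let $H_k=t^{k+1}\partial_t^k\nabla v$. Then
$H_k(t)=-\int_1^\infty\lambda^{-k-2}H_{k+1}(\lambda t)\,d\lambda$. The
Cauchy--Schwarz inequality gives
\[
(SH_k)^2\lesssim\sum_{j\ge0}2^{j(n-1)}(S_{2^{-j}}H_{k+1})^2 .
\]
As $p<2$, \eqref{angle} yields $\|H_k\|_{T^p_2}\lesssim\|H_{k+1}\|_{T^p_2}$. By
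\eqref{cacc}, it is therefore enough to show that
\begin{equation}\label{goal}
\|t^Nw\|_{T^p_2}\lesssim\|h\|,\qquad\text{where }w=\partial_t^Nv .
\end{equation}
We extend $w$ by $0$ to $t<0$. Then $w=\partial_t^\nu(B\,\mC h)_\perp$ for
$t\ne0$, with $\nu=N$ in Case 1 and $\nu=N-1$ in Case 2.

\subsection{Localization of the data}
Adding a point preserves porosity, so we assume that $0\in\Sigma$. Let
$\mathcal W$ be a Whitney decomposition of $\R^n\setminus\Sigma$ into cubes $Q$
with $\ell(Q)\sim\kappa\dist(Q,\Sigma)$. For small $\kappa$, the cubes $10Q$ have
bounded overlap, and $d$ is uniformly close on $10Q$ to a constant matrix $d_Q$.
By scaling, $d_Q$ satisfies the G\aa rding inequality on $\R^n$. Let $d'$ equal
$d$ on $10Q$ and $d_Q$ elsewhere.

Choose $\alpha\in(0,1)$ with $\frac1p<1+\frac\alpha n$. We fix $\kappa$ so small
that the following two properties hold uniformly in $Q$.
\begin{itemize}
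\item $L^*_\ta$ has $\Reg(\infty,\alpha)$ in $10Q$. This is classical, and follows
from the proof of Corollary~\ref{cor:open} applied to $d_Q$ and $d'$.
\item In Case 2, $\nabla(\divv d'\nabla)^{-1}\divv$ is bounded on $L^p$. This
follows from a Neumann series.
\end{itemize}

\begin{lem}\label{lem:local}
There are functions $w_Q$ on $\R^{1+n}$ and numbers $\gamma_Q$, with
$\sum_{Q\in\mathcal W}\gamma_Q^p\lesssim\|h\|^p$, such that $w-w_Q$ is a weak
solution in $\R\times3Q$ and, for every $\Lambda\ge1$,
\begin{equation}\label{wQ}
\|1_{t<2\Lambda\ell(Q)}\,t^Nw_Q(\pm t)\|_{T^p_2}\le C_\Lambda\gamma_Q .
\end{equation}
\end{lem}

\begin{proof}
Write $h=DW$ with $\nabla W=\nabla D^{-1}\IP h\in\dot H^s$. Then
$W\in L^2_{loc}$. Let $\theta_Q\in C_0^\infty(4Q)$ equal $1$ on $3Q$, with
$|\nabla\theta_Q|\lesssim\ell(Q)^{-1}$.

In Case 1, $\|\nabla W\|_{H^p}\lesssim\|h\|$. We use the theorem of Koskela and
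Saksman \cite{KS}, due to Haj\l asz when $p>1$. For $p>\frac n{n+1}$, it says that
$\|\nabla W\|_{H^p}$ is comparable to the least $\|g\|_p$ such that
$|W(x)-W(y)|\le|x-y|(g(x)+g(y))$ outside a null set. Take a nearly optimal $g$.
Pick $x_Q\in4Q$, outside the null set, such that
$g(x_Q)^p\le|4Q|^{-1}\int_{4Q}g^p$. Then $W_Q=\theta_Q(W-W(x_Q))$ satisfies the
same pointwise inequality with $C(g+g(x_Q))1_{4Q}$ in place of $g$. So
$\|\nabla W_Q\|_{H^p}\lesssim\|g\|_{L^p(4Q)}$. We set $h_Q=DW_Q$.

In Case 2, we may take for $W$ a weak limit of the $W_k$, so that
$\|W\|_p\lesssim\|h\|$. Let $\tilde h\in\mH$ be given by the right side of
\eqref{hodge}, with $V=1_{4Q}W$ and with $d'$ in place of $d$. Then
$\|\tilde h\|_p\lesssim\|W\|_{L^p(4Q)}$, and $DB\tilde h=h$ in $4Q$. Write
$\tilde h=D\widetilde W$ with $\nabla\widetilde W=\nabla D^{-1}\IP\tilde h$ and
$\int_{4Q}\widetilde W=0$. Then $W_Q=\theta_Q\widetilde W\in W^{1,2}$ satisfies
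$\|\nabla W_Q\|_p\lesssim\|W\|_{L^p(4Q)}$. We set $h_Q=DBDW_Q$.

In both cases $h_Q\in\dot\mH^{-1}$ and $h_Q=h$ in $3Q$. Define
\[
\gamma_Q=\|\nabla W_Q\|_{H^p},\qquad w_Q=\partial_t^\nu(B\,\mC h_Q)_\perp\quad(t\ne0).
\]
Bounded overlap gives $\sum\gamma_Q^p\lesssim\|h\|^p$. By Lemma~\ref{lem:remov},
$w-w_Q$ is a weak solution in $\R\times3Q$. Finally
$|t^Nw_Q(\pm t)|\lesssim|\psi^\pm(tT)DW_Q|$. So \eqref{wQ} follows from
\eqref{angle} and Proposition~\ref{prop:upper}, with $U=10Q$, $\rho=\ell(Q)$ and
$\sigma=2\Lambda$.
\end{proof}

\subsection{Proof of \eqref{goal}}
To work with finite quantities we use, for $0<\delta<1$, the weight
\[
\mu(t,x)=\min(1,t/\delta)^{K_0}(1+\delta t+\delta|x|)^{-K_0}.
\]
Since $\|t^Nw(t)\|_2\lesssim t+t^{-1}$, the number
$X=\|\mu t^Nw\|_{T^p_2}$ is finite if $K_0=K_0(n,p)$ is large. The weight is
comparable to a constant on each Whitney region. All constants below are
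independent of $\delta$. For large $\Lambda$, let
\[
\Omega_Q=(0,\Lambda\ell(Q))\times Q,\qquad\Omega=\bigcup_{Q\in\mathcal W}\Omega_Q .
\]

\textbf{Step 1:} \emph{$\Omega$ carries the norm.}
The section of $\Omega$ at height $t$ contains all $x$ with
$\dist(x,\Sigma)>Ct/\Lambda$. By porosity, there is $C'$ such that every ball of
radius $C't/\Lambda$ contains a ball of radius $t/\Lambda$ lying in this section.
Poincar\'e's inequality on such balls gives
\[
[w(t)]_t\le C[1_\Omega w(t)]_{2t}+C\Lambda^{-1}t\,[\nabla w(t)]_{2t},
\]
with $C$ independent of $\Lambda$. By \eqref{angle} and Caccioppoli's inequality,
$X\le C\|1_\Omega\mu t^Nw\|_{T^p_2}+C\Lambda^{-1}X$. We now fix $\Lambda$ so as to
absorb the last term. As $p<2$, this gives
\begin{equation}\label{step1}
X^p\lesssim\sum_{Q\in\mathcal W}\|1_{\Omega_Q}\mu t^Nw\|_{T^p_2}^p .
\end{equation}

\textbf{Step 2:} \emph{For every $\varepsilon>0$ and $Q\in\mathcal W$,}
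\begin{equation}\label{step2}
\|1_{\Omega_Q}\mu t^Nw\|_{T^p_2}\le
\varepsilon\|S(\mu t^Nw)\|_{L^p(2Q)}+C_\varepsilon\gamma_Q .
\end{equation}
Rescale so that $\ell(Q)=1$. Let $\mu_Q=\sup_{\Omega_Q}\mu\le1$ and
$\Omega'=(-2\Lambda,2\Lambda)\times2Q$. As $0\in\Sigma$, we have $|x|\ge1$ on $2Q$.
Therefore
\begin{equation}\label{weight}
\mu_Qt^{K_0}\lesssim\mu(t,x)\qquad\text{on }\Omega'\cap\{t>0\}.
\end{equation}
The square function of a function supported in $\Omega_Q$ is supported in a
bounded set. By \eqref{wQ} and H\"older's inequality,
\[
\|1_{\Omega_Q}\mu t^Nw\|_{T^p_2}\lesssim
\gamma_Q+\mu_Q\sup_{0<t<\Lambda}\|(w-w_Q)(t)\|_{L^2(Q)} .
\]
Now $w-w_Q$ is a solution across $t=0$, and it equals $-w_Q$ for $t<0$. Apply
Lemma~\ref{lem:prop}(2) to it, with $I_0=(-2,-1)$, in a cylinder compactly
contained in $\Omega'$. Then apply Lemma~\ref{lem:prop}(1) with $K=K_0+N+n/p$. The
supremum is at most
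\[
\varepsilon\||t|^Kw\|_{L^2(\Omega')}+C_\varepsilon\||t|^Kw_Q\|_{L^2(\Omega')} .
\]
By \eqref{embed} and \eqref{wQ}, the second norm is at most $C\gamma_Q$. By
\eqref{embed} and \eqref{weight}, $\mu_Q$ times the first norm is at most
$C\|S(\mu t^Nw)\|_{L^p(2Q)}$. This proves \eqref{step2}.

\smallskip
\textbf{Step 3:} \emph{Conclusion.}
Insert \eqref{step2} in \eqref{step1}. The cubes $2Q$ have bounded overlap, so
Lemma~\ref{lem:local} gives
\[
X^p\le C\varepsilon^pX^p+C_\varepsilon\|h\|^p .
\]
For small $\varepsilon$ we get $X\lesssim\|h\|$. Letting $\delta\to0$ proves
\eqref{goal}, and with it Theorem~\ref{thm3}. \qed

\end{document}
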